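\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\NB}{\mathcal B}
\newcommand{\J}{\mathfrak J}
\newcommand{\Ss}{\mathcal S}
\newcommand{\rfl}{\mathcal R}
\newcommand{\cou}{\varepsilon}
\newcommand{\ydh}{{}^H_H\mathcal{YD}}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\bw}[1]{^{(#1)}}
\newcommand{\lmax}{L^{\mathrm{max}}}
\newcommand{\llow}{L^{\mathrm{low}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

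\begin{document}

\title{Reflections of Nichols algebras via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andruskiewitsch, Heckenberger and
Schneider on reflections of Nichols algebras, over any field and any Hopf
algebra with bijective antipode. The reflected algebra acts on the
bosonization of the original one, and in this representation its skew
derivations become ordinary commutators. The theorem reduces to four
commutation relations and the computation of one centralizer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

{\bf 1.} The relations of the Nichols algebra $\NB(W)$ of a Yetter-Drinfeld
module $W$ are seldom known. When $W$ is semisimple, one can nevertheless pass
from $W$ to other modules whose Nichols algebras have the same size. These
reflections are modelled on Lusztig's automorphisms of quantum groups \cite{L}.
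Heckenberger \cite{H1} constructed them for diagonal braidings, and
Andruskiewitsch, Heckenberger and Schneider \cite{AHS} did so in general. The
Weyl groupoid and the root system of a Nichols algebra rest on their theorem.

\medbreak
{\bf 2.} Let $H$ be a Hopf algebra with bijective antipode over a field $\ku$.
Let $M=(M_1,\dots,M_\theta)$ be a family of finite-dimensional irreducible
Yetter-Drinfeld modules over $H$, with direct sum $W$. Fix $i$ and put $V=M_i$.
Suppose that for each $j\ne i$ there is a largest integer $m_j$ with
$(\ad V)^{m_j}(M_j)\neq0$ in $\NB(W)$. The reflected family $\rfl_i(M)$ consists
of
\[
M'_i=V^*,\qquad M'_j=(\ad V)^{m_j}(M_j)\quad(j\ne i).
\]
Let $W'$ be its direct sum. Let $K$ be the algebra of right
$\NB(V)$-coinvariants of $\NB(W)$, and let $K\#\NB(V^*)$ be the algebra of
operators on $\NB(W)$ generated by the left multiplications by $K$ and the left
skew derivations attached to $V^*$.

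\begin{thmintro}[{\cite[Theorems 1 and 3.12]{AHS}}]\label{thm:one}
The modules $M'_j$ are irreducible, and the inclusion of $W'$ in $K\#\NB(V^*)$
extends to an isomorphism
\[
\NB(W')\simeq K\#\NB(V^*)
\]
of $\Z^\theta$-graded algebras in $\ydh$. The family $\rfl_i(M)$ can again be
reflected at $i$, with the same integers $m_j$, and $\rfl_i^2(M)\simeq M$.
\end{thmintro}

The gradings are specified in Theorem~\ref{thm:main}. Neither $H$ nor $\NB(V)$
is assumed to be finite-dimensional.

\medbreak
{\bf 3.} We know of two earlier approaches. In \cite{AHS}, braided derivations
of $K\#\NB(V^*)$ are defined on generators and checked against presentations by
generators and relations. They give a surjection onto $\NB(W')$, whose
injectivity is obtained by reflecting a second time.

The other approach is due to Heckenberger and Schneider \cite{HS1}; see also
\cite[Chapters 12 and 13]{HS2}. They construct a braided monoidal isomorphism
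between the categories of rational Yetter-Drinfeld modules over $\NB(V)\#H$ and
over $\NB(V^*)\#H$. They then show that $K$ is a Nichols algebra in the first
category, transport it to the second, and identify its bosonization with
$\NB(W')$. This method has been extended to braided categories by Barvels,
Lentner and Schweigert \cite{BLS}, to coquasi-Hopf algebras by Li and Liu
\cite{LL}, and recently to abelian rigid braided categories by Li \cite{Li}. It
yields more than Theorem~\ref{thm:one}, namely the equivalence itself and a
description of the coproduct of $\NB(W')$. We do not reprove those additional
results.

\medbreak
{\bf 4.} Our proof takes place in $\End A$, where $A=\NB(W)\#H$ is an ordinary
Hopf algebra. Both $H$ and $K\#\NB(V^*)$ lie in $\End A$. For every linear form
$\phi$ on $W'$ we write down an operator $d_\phi$ with
\[
d_\phi\, x-x\,d_\phi=x\sw{-1}\,\phi(x\sw0),\qquad x\in W'.
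\]
It is the sum of a left multiplication by an element of $\Ss^{-1}(V)$ and a
right differential operator. A commutator is automatically a derivation, so
there are no relations to check. We then show that only the scalars in
$K\#\NB(V^*)$ commute with all $d_\phi$. These two facts characterize $\NB(W')$.

The argument needs no presentation of $K\#\NB(V^*)$, no second reflection, no
equivalence of categories and no coalgebra structure on $K$. It uses only the
standard facts listed in Section~\ref{sec:prelim} and Radford's decomposition
of a Hopf algebra with a projection.

\medbreak
{\bf 5.} Several ingredients come from earlier work. Detecting relations by skew
derivations goes back to Nichols \cite{N}. Writing these derivations as
commutators is familiar from quantum groups \cite[Chapter 3]{L} and is the basis
of the braided doubles of Bazlov and Berenstein \cite{BB};
Proposition~\ref{prop:criterion} is a variant of their description of Nichols
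algebras by minimal doubles. Exchanging the roles of $V$ and $V^*$ is the idea
behind Lusztig's automorphisms and their generalization in \cite{H2}.
Lemmas~\ref{lem:K} and~\ref{lem:L} condense arguments of
\cite[Section 3.3]{AHS}, and the use of the antipode at the end of the proof is
taken from that paper as well. Our commutators are untwisted counterparts of the
derivations in \cite[Main Lemma 3.13]{AHS}. What we believe to be new is their
realization as inner derivations (Main Lemma~\ref{lem:comm}) and the direct
computation of the centralizer (Proposition~\ref{prop:cent}).

\medbreak
{\bf 6.} Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:qdo}
contains the commutator criterion. Theorem~\ref{thm:one} is proved in
Section~\ref{sec:refl}. For completeness, Section~\ref{sec:appl} derives from it
the second theorem of \cite{AHS}, on standard families.

\section{Preliminaries}\label{sec:prelim}

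\subsection{Notation}
Antipodes of ordinary Hopf algebras are denoted by $\Ss$, and multiplication
maps by $\mu$. The bracket $[a,b]=ab-ba$ is always the ordinary commutator. In
any Hopf algebra, the adjoint action $\ad b(a)=b\sw1a\Ss(b\sw2)$ satisfies
\begin{align}
ba&=\ad b\sw1(a)\,b\sw2,\label{eq:ad1}\\
a\sw1\ot\ad b(a\sw2)&=(\Ss(b\sw1)\ot1)\,\Delta\bigl(\ad b\sw2(a)\bigr)\,(b\sw3\ot1).
\label{eq:ad2}
\end{align}
The second identity is a rearrangement of
$\Delta(\ad b(a))=b\sw1a\sw1\Ss(b\sw3)\ot\ad b\sw2(a\sw2)$.

\subsection{Yetter-Drinfeld modules}
The words \emph{subobject} and \emph{morphism} refer to the braided category
$\ydh$. Coactions are written $x\mapsto x\sw{-1}\ot x\sw0$, and
\[
c(x\ot y)=x\sw{-1}\cdot y\ot x\sw0,\qquad
c^{-1}(x\ot y)=y\sw0\ot\Ss^{-1}(y\sw{-1})\cdot x.
\]
A finite-dimensional object $X$ has duals $X^*$ and ${}^*X$ on the two sides.
The structure of $X^*$ is given by
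\begin{equation}\label{eq:dual}
\langle h\cdot f,x\rangle=\langle f,\Ss(h)\cdot x\rangle,\qquad
f\sw{-1}\langle f\sw0,x\rangle=\Ss^{-1}(x\sw{-1})\langle f,x\sw0\rangle.
\end{equation}
If $X$ is irreducible, so is $X^*$. As in every rigid braided category,
$X^{**}\simeq X$ \cite[Section 2.2]{BK}.

\subsection{Nichols algebras and bosonization}
Let $X\in\ydh$ be finite-dimensional. Let $R$ be the tensor algebra $T(X)$ or
the Nichols algebra $\NB(X)=T(X)/\J(X)$. It is a graded Hopf algebra in $\ydh$
with $X$ primitive, and we write $r\bw1\ot r\bw2$ for its coproduct. The
bosonization $R\#H$ is an ordinary graded Hopf algebra, with $H$ in degree zero
and
\begin{equation}\label{eq:bos}
hr=(h\sw1\cdot r)h\sw2,\qquad
r\sw1\ot r\sw2=r\bw1(r\bw2)\sw{-1}\ot(r\bw2)\sw0
\end{equation}
for $h\in H$ and $r\in R$. Multiplication identifies both $R\ot H$ and $H\ot R$
with $R\#H$. The antipodes of $R$ and $R\#H$ are bijective. The antipode
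$\sigma$ of $R$ is a morphism, and $\sigma\mu=\mu c(\sigma\ot\sigma)$. For
$x\in X$ we have
\[
\ad h(r)=h\cdot r,\qquad \ad x(r)=\mu(\id-c)(x\ot r),
\]
so $\ad\colon X\ot R\to R$ is a morphism. See \cite{AS} and
\cite[Sections 1 and 2]{HS1} for these facts.

The Nichols algebra is functorial in $X$, and a grading of $X$ by subobjects
extends to a grading of $\NB(X)\#H$. We need two further properties.

\begin{enumerate}
\item[(N1)] If $n\ge1$ and $0\ne r\in\NB^n(X)$, then the components of
$r\bw1\ot r\bw2$ of bidegrees $(n-1,1)$ and $(1,n-1)$ are nonzero. By
\eqref{eq:bos} the same holds for $r\sw1\ot r\sw2$.
\item[(N2)] Evaluation extends to a nondegenerate graded pairing
$\NB(X^*)\ot\NB(X)\to\ku$. It is a morphism, and
$\langle1,r\rangle=\cou(r)$,
$\langle\xi\eta,r\rangle=\langle\eta,r\bw1\rangle\langle\xi,r\bw2\rangle$.
\end{enumerate}
Property (N1) holds because the degree $n$ part of $\J(X)$ is the kernel of the
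$(1,\dots,1)$-component of the iterated coproduct. For (N2) see
\cite[Theorem 3.2.29]{AG}.

\section{Quantum differential operators}\label{sec:qdo}

\subsection{Operators on a Hopf algebra}
Let $A$ be a Hopf algebra. We embed $A$ in $\End A$ by left multiplication. For
an operator $\partial$, we distinguish the composite $\partial\circ a$ from the
value $\partial(a)$. A linear form $\varphi$ on $A$ defines operators
\[
\partial^L_\varphi(a)=\varphi(a\sw1)a\sw2,\qquad
\partial^R_\varphi(a)=a\sw1\varphi(a\sw2).
\]
Put $(\varphi\leftharpoonup a)(a')=\varphi(aa')$. The Hopf algebra axioms give
\begin{align}
[\partial^R_{\varphi'},\partial^L_\varphi]&=0,\label{eq:LR}\\
\partial^L_\varphi\circ a&=a\sw2\circ\partial^L_{\varphi\leftharpoonup a\sw1},
\label{eq:leib}\\
\partial^L_\varphi(a\sw1)\,\Ss(a\sw2)&=\varphi(a)1.\label{eq:recover}
\end{align}

\subsection{A commutator criterion}

\begin{prop}\label{prop:criterion}
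Let $X\in\ydh$ be finite-dimensional, let $q\colon T(X)\#H\to\mathcal E$ be an
algebra map to a nonzero algebra, and put $E=q(T(X))$. Assume the following.
\begin{enumerate}
\item[(a)] The sum $E=\sum_nq(T^n(X))$ is direct, and the map
$H\ot E\to\mathcal E$, $h\ot e\mapsto q(h)e$, is injective.
\item[(b)] For each $\phi\in X^*$ there is $d_\phi\in\mathcal E$ such that
$[d_\phi,q(x)]=q(x\sw{-1})\phi(x\sw0)$ for all $x\in X$.
\item[(c)] Every element of $E$ that commutes with all $d_\phi$ is a scalar.
\end{enumerate}
Then $q$ induces an isomorphism $\NB(X)\simeq E$.
\end{prop}

\begin{proof}
Let $J=T(X)\cap\ker q$. By (a), $J$ is graded, $J^0=0$ and $\ker q=HJ$. Extend
$\phi\in X^*$ by zero to the other homogeneous components of $T(X)$. Then
$\phi(ww')=\phi(w)\cou(w')+\cou(w)\phi(w')$. Since
$\Delta(T(X))\subset(T(X)\#H)\ot T(X)$, the formula
\[
\nabla_\phi(w)=w\sw1\,\phi(w\sw2)
\]
defines an ordinary derivation $T(X)\to T(X)\#H$ of degree $-1$. The derivations
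$q\nabla_\phi$ and $[d_\phi,q(-)]$ agree on $X$ by (b), hence on $T(X)$.

Let $w\in T^n(X)$ with $n\ge1$. If $q(w)$ is a scalar, it is zero by (a). So (c)
gives
\[
w\in J\iff\nabla_\phi(w)\in HJ^{n-1}\text{ for all }\phi.
\]
By (N1), the same equivalence holds with $\J(X)$ in place of $J$. Induction on
$n$ yields $J=\J(X)$.
\end{proof}

\section{Reflections of Nichols algebras}\label{sec:refl}

Let $M$, $W$, $i$ and $V$ be as in the introduction. Put
\[
U=\bigoplus_{j\ne i}M_j,\qquad B=\NB(W),\qquad A=B\#H,\qquad A_V=\NB(V)\#H\subset A.
\]
Let $\pi\colon A\to A_V$ be the Hopf algebra projection that kills $U$. We grade
$A$ by $\Z^\theta$, with $M_j$ in the degree of the standard basis vector
$\alpha_j$ and $H$ in degree zero. The \emph{$U$-degree} is the sum of the
coordinates other than the $i$-th. For $j\neq i$ and $n\geq0$ let
\[
L_{j,n}=(\ad V)^n(M_j),\qquad L_j=\bigoplus_{n\ge0}L_{j,n},\qquad
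L=\bigoplus_{j\ne i}L_j.
\]
Thus $L_{j,n}$ is a finite-dimensional subobject of $B$ of degree
$\alpha_j+n\alpha_i$, and $L_j=\ad A_V(M_j)$. We set $L_{j,n}=0$ for $n<0$.

\subsection{The algebra $K$}
Let $K=\{a\in A\mid a\sw1\ot\pi(a\sw2)=a\ot1\}$. By Radford's theorem \cite{R},
$K$ is a subalgebra stable under $\ad A_V$, we have $\Delta(K)\subset A\ot K$,
and multiplication $K\ot A_V\to A$ is bijective.

\begin{lemma}\label{lem:K}
The algebra $K$ is generated by $L$. For $y\in L_{j,n}$,
\begin{equation}\label{eq:deltaL}
\Delta(y)\in y\ot1+y\sw{-1}\ot y\sw0+\sum_{l=1}^n\NB^l(V)H\ot L_{j,n-l}.
\end{equation}
\end{lemma}

\begin{proof}
As $U\subset K$, the algebra $K'$ generated by $L$ lies in $K$. It is stable
under $\ad A_V$, so $K'A_V$ is a subalgebra by \eqref{eq:ad1}. This subalgebra
contains $H$ and $W$. Hence $K'A_V=A$, and $K'=K$.

In particular, the parts of $K$ of $U$-degree $0$ and $1$ are $\ku$ and $L$. Now
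\eqref{eq:deltaL} follows from $\Delta(y)\in A\ot K$ by comparing degrees.
\end{proof}

It follows that $K$ is a graded subobject of $B$ and that $K\ot\NB(V)\simeq B$
by multiplication. By \eqref{eq:bos},
$K=\{r\in B\mid r\bw1\ot\pi(r\bw2)=r\ot1\}$, which is the algebra $K$ of the
introduction.

Define a homogeneous map $p\colon A\to L$ by $p(kb)=\cou(b)k_1$ for $k\in K$ and
$b\in A_V$, where $k_1$ is the component of $k$ of $U$-degree $1$. From the
definition and \eqref{eq:ad1},
\begin{equation}\label{eq:p}
p(b)=0,\qquad p(ya)=\cou(a)y,\qquad p(ba)=\ad b(p(a))
\end{equation}
for all $b\in A_V$, $y\in L$ and $a\in A$.

\subsection{The algebra $K\#\NB(V^*)$}
We regard $\xi\in\NB(V^*)$ as the linear form
$rh\mapsto\langle\xi,\pi(r)\rangle\cou(h)$ on $A$, where $r\in B$ and $h\in H$.
Write $\partial_\xi=\partial^L_\xi$. By \eqref{eq:bos},
\begin{equation}\label{eq:partial}
\partial_\xi(rh)=\langle\xi,\pi(r\bw1)\rangle\,r\bw2h.
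\end{equation}
So $\partial_\xi\circ\partial_\eta=\partial_{\xi\eta}$ by (N2), and the action
$\NB(V^*)\ot B\to B$ is a morphism. It preserves $K$ because
$\Delta(K)\subset A\ot K$.

Let $f\in V^*$. The form $f$ is concentrated in degree one. Together with
\eqref{eq:dual}, this gives
\begin{equation}\label{eq:f}
f\leftharpoonup h=\Ss^{-1}(h)\cdot f\quad(h\in H),\qquad
f\leftharpoonup a=f(a)\cou\quad(a\text{ of positive degree}).
\end{equation}
Inserting this in \eqref{eq:leib}, we obtain for $h\in H$ and $k\in K$
\begin{align}
h\circ\partial_f&=\partial_{h\sw1\cdot f}\circ h\sw2,\label{eq:hf}\\
\partial_f\circ k&=k\sw0\circ\partial_{\Ss^{-1}(k\sw{-1})\cdot f}+\partial_f(k).
\label{eq:fk}
\end{align}
By \eqref{eq:fk}, the operators $k\circ\partial_\xi$ span a subalgebra $E$ of
$\End A$. By \eqref{eq:partial}, every $e\in E$ preserves $B$ and satisfies
$e(ah)=e(a)h$ for $a\in A$, $h\in H$. In particular $e$ is determined by its
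restriction to $B$.

\begin{lemma}\label{lem:E}
The map $K\ot\NB(V^*)\to E$, $k\ot\xi\mapsto k\circ\partial_\xi$, is bijective,
and an element of $E$ that vanishes on $A_V$ is zero. The map
$H\ot E\to\End A$, $h\ot e\mapsto h\circ e$, is injective.
\end{lemma}

\begin{proof}
Suppose that $e=\sum_\nu k_\nu\circ\partial_{\xi_\nu}$ vanishes on $A_V$. By
\eqref{eq:recover},
\[
\sum_\nu k_\nu\,\xi_\nu(b)=e(b\sw1)\Ss(b\sw2)=0\qquad(b\in A_V).
\]
So $\sum_\nu k_\nu\ot\xi_\nu=0$ by (N2). For the last claim, evaluate on $B$ and
use $H\ot B\simeq A$.
\end{proof}

\begin{definition}
We write $K\#\NB(V^*)$ for the algebra $E$, with the Yetter-Drinfeld structure
and the $\Z^\theta$-grading of $K\ot\NB(V^*)$, where $\deg V^*=-\alpha_i$.
\end{definition}

Restriction to $B$ identifies this algebra with the one in
\cite[Definition 2.5 and Remark 2.7]{AHS}. We identify $f\in V^*$ with
$\partial_f$. Then \eqref{eq:fk} says that, in $E$,
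\begin{equation}\label{eq:adinv}
\mu(\id-c^{-1})(f\ot k)=\partial_f(k).
\end{equation}
This commutation rule is built from homogeneous morphisms, so $E$ is a
$\Z^\theta$-graded algebra in $\ydh$.

\subsection{The module $L$}
From now on we assume the condition
\begin{enumerate}
\item[$(F_i)$] $L_j$ is finite-dimensional for all $j\ne i$.
\end{enumerate}
Let $m_j$ be the largest $n$ with $L_{j,n}\ne0$, and put
\[
\lmax_j=L_{j,m_j},\qquad \lmax=\bigoplus_{j\ne i}\lmax_j,\qquad
\llow=\bigoplus_{j\ne i}\bigoplus_{n<m_j}L_{j,n}.
\]
For a subspace $N$ of $B$, let $\partial^l(N)$ be the span of the elements
$\partial_{f_1}\cdots\partial_{f_l}(y)$ with $f_1,\dots,f_l\in V^*$ and $y\in N$.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item[(i)] Each $\lmax_j$ is irreducible, and
$\partial^l(\lmax_j)=L_{j,m_j-l}$ for all $l\ge0$.
\item[(ii)] The elements of $L$ killed by $\ad V$ are exactly those of $\lmax$.
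\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a nonzero subobject of $L_{j,n}$ with $\ad V(N)=0$. By
\eqref{eq:deltaL}, $\partial^l(N)$ is a subobject of $L_{j,n-l}$. We claim that
$\widetilde N=\sum_{l\geq0}\partial^l(N)$ equals $L_j$.

By \eqref{eq:deltaL} and (N1), no nonzero element of $L_{j,l}$ with $l\ge1$ is
killed by all $\partial_f$. Hence $\partial^n(N)\ne0$, and $\partial^n(N)=M_j$
because $M_j$ is irreducible. It remains to see that $\widetilde N$ is stable
under $\ad A_V$.

For $z\in N$ we have $\pi(z\bw1)\ot z\bw2\in\NB(V)\ot\widetilde N$, by
\eqref{eq:partial} and (N2). Since $\widetilde N$ is an $H$-subcomodule,
\eqref{eq:bos} gives $\pi(z\sw1)\ot z\sw2\in A_V\ot\widetilde N$. Now $N$ is
stable under $\ad A_V$, so \eqref{eq:ad2} shows that
\[
\pi(y\sw1)\ot\ad b(y\sw2)\in A_V\ot\widetilde N\qquad(y\in N,\ b\in A_V).
\]
Applying $\xi\in\NB(V^*)$ to the first factor gives
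$\ad b(\partial_\xi(y))\in\widetilde N$. This proves the claim.

Comparing degrees in $\widetilde N=L_j$, we find $n=m_j$ and
$\partial^l(N)=L_{j,m_j-l}$ for all $l\geq 0$. In particular $N=\lmax_j$. For
(i), take for $N$ any nonzero subobject of $\lmax_j$. For (ii), note that the
annihilator of $\ad V$ in $L$ is graded. Its part in $L_{j,n}$ is a subobject,
being the kernel of the morphism $L_{j,n}\to{}^*V\ot L_{j,n+1}$ adjoint to
$\ad$. So this part is zero unless $n=m_j$.
\end{proof}

\subsection{Reflections}
Put $a^M_{ii}=2$ and $a^M_{ij}=-m_j$ for $j\ne i$. Define the involution
$s_{i,M}$ of $\Z^\theta$ by $s_{i,M}(\alpha_j)=\alpha_j-a^M_{ij}\alpha_i$. Let
$\rfl_i(M)=(M'_1,\dots,M'_\theta)$, where $M'_i=V^*$ and $M'_j=\lmax_j$ for
$j\neq i$. These modules are finite-dimensional, and irreducible by
Lemma~\ref{lem:L}. Their sum $W'=V^*\oplus\lmax$ is a subobject of $E$, and
$M'_j$ has degree $s_{i,M}(\alpha_j)$ there.

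\begin{theorem}\label{thm:main}
Assume that $M$ satisfies $(F_i)$, and grade $\NB(W')$ by
$\deg M'_j=s_{i,M}(\alpha_j)$.
\begin{enumerate}
\item The inclusion $W'\subset K\#\NB(V^*)$ extends to a
$\Z^\theta$-homogeneous isomorphism $\NB(W')\simeq K\#\NB(V^*)$ of algebras and
of Yetter-Drinfeld modules.
\item The family $\rfl_i(M)$ satisfies $(F_i)$. Moreover
$s_{i,\rfl_i(M)}=s_{i,M}$ and $\rfl_i^2(M)\simeq M$.
\end{enumerate}
\end{theorem}

We shall apply Proposition~\ref{prop:criterion} with $X=W'$ and
$\mathcal E=\End A$. The next lemma provides hypothesis (b), and the proposition
after it provides hypothesis (c).

For $v\in V$ put $t_v=\Ss^{-1}(v)=-v\sw0\Ss^{-1}(v\sw{-1})\in VH$. Then
\begin{equation}\label{eq:t}
\Delta(t_v)=1\ot t_v+t_{v\sw0}\ot\Ss^{-1}(v\sw{-1}).
\end{equation}
For a linear form $\psi$ on $\lmax$, extended by zero on $\llow$, put
$D_\psi=\partial^R_{\psi\circ p}$.

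\begin{mlemma}\label{lem:comm}
For $v\in V$, $\psi\in(\lmax)^*$, $f\in V^*$ and $x\in\lmax$, the following hold
in $\End A$:
\begin{align*}
[t_v,\partial_f]&=f\sw{-1}\langle f\sw0,v\rangle,&[t_v,x]&=0,\\
[D_\psi,\partial_f]&=0,&[D_\psi,x]&=x\sw{-1}\psi(x\sw0).
\end{align*}
\end{mlemma}

\begin{proof}
We have $f(t_v)=-\langle f,v\rangle$. Hence \eqref{eq:leib}, \eqref{eq:f} and
\eqref{eq:t} give
\[
\partial_f\circ t_v=t_v\circ\partial_f-\langle f,v\sw0\rangle\Ss^{-1}(v\sw{-1}).
\]
By \eqref{eq:dual} this is the first relation.

By \eqref{eq:ad1} and \eqref{eq:t},
$t_vx=xt_v+\ad t_{v\sw0}(x)\,\Ss^{-1}(v\sw{-1})$. The last term vanishes because
$\ad(VH)$ kills $\lmax$. This is the second relation, and the third is
\eqref{eq:LR}.

For the fourth, let $a\in A$ and insert \eqref{eq:deltaL} in
\[
D_\psi(xa)=x\sw1a\sw1\,\psi p(x\sw2a\sw2).
\]
The term $x\ot1$ contributes $xD_\psi(a)$. In the other terms $x\sw2$ lies in
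$L$, so $p(x\sw2a\sw2)=\cou(a\sw2)x\sw2$ by \eqref{eq:p}. As $\psi$ kills
$\llow$, their total contribution is $x\sw{-1}\psi(x\sw0)a$.
\end{proof}

\begin{prop}\label{prop:cent}
If $e\in E$ commutes with all $t_v$ and all $D_\psi$, then $e$ is a scalar.
\end{prop}

\begin{proof}
Let $C=\Ss^{-1}(\NB(V))$ be the algebra generated by the $t_v$. Then
$A_V=CH=HC$. Put $k=e(1)\in K$. Since $e$ commutes with $C$,
\[
e(zh)=zkh\qquad(z\in C,\ h\in H).
\]
It suffices to show that $k$ is a scalar, for then $e-k$ vanishes on $A_V$ and is
zero by Lemma~\ref{lem:E}.

Define $\Gamma\colon A\to A\ot L$ by $\Gamma(a)=a\sw1\ot p(a\sw2)$, so that
$D_\psi=(\id\ot\psi)\Gamma$. By \eqref{eq:p},
\begin{equation}\label{eq:Gamma}
\Gamma(b)=0,\qquad\Gamma(ba)=(b\sw1\ot\ad b\sw2)\,\Gamma(a)\qquad(b\in A_V,\ a\in A).
\end{equation}
For $z\in C$ we get $D_\psi(zk)=D_\psi(e(z))=e(D_\psi(z))=0$ for all $\psi$. This
means that $\Gamma(Ck)\subset A\ot\llow$. Since $\llow$ is an $H$-submodule and
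$A_V=HC$, it follows from \eqref{eq:Gamma} that $\Gamma(A_Vk)\subset A\ot\llow$.
Using \eqref{eq:Gamma} once more,
\[
(\id\ot\ad b)\,\Gamma(k)=(\Ss(b\sw1)\ot1)\,\Gamma(b\sw2k)\in A\ot\llow
\qquad(b\in A_V).
\]
Write $\Gamma(k)=\sum_\nu a_\nu\ot y_\nu$ with the $a_\nu$ linearly independent.
Then $\ad A_V(y_\nu)\subset\llow$ for each $\nu$. Suppose that $y_\nu\ne0$. By
$(F_i)$ there is a largest $n$ with $(\ad V)^n(y_\nu)\ne0$. This subspace lies in
$\llow$ and is killed by $\ad V$, contrary to Lemma~\ref{lem:L}(ii). Hence
$\Gamma(k)=0$.

Finally, let $n\geq 1$. The component of $\Delta(k)$ of bidegree $(n-1,1)$ lies
in $A\ot(K\cap W)=A\ot U$. The map $p$ is homogeneous and is the identity on $U$,
so this is also a component of $\Gamma(k)$, and it vanishes. By (N1), the
component of $k$ of degree $n$ is zero. Thus $k\in\ku$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By \eqref{eq:bos} and \eqref{eq:hf}, the inclusions of $W'$ and $H$ in
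$\End A$ extend to an algebra map $q\colon T(W')\#H\to\End A$. Its restriction
$T(W')\to E$ is a homogeneous morphism, because $E$ is a graded algebra in
$\ydh$. By \eqref{eq:adinv} and induction on $l$, the image of this restriction
contains every $\partial^l(\lmax_j)$. By Lemmas~\ref{lem:L}(i) and~\ref{lem:K} it
contains $K$. Hence $q(T(W'))=E$.

We check the hypotheses of Proposition~\ref{prop:criterion}. The degrees
$s_{i,M}(\alpha_j)$ form a basis of $\Z^\theta$, so the sum of the spaces
$q(T^n(W'))$ is direct. With Lemma~\ref{lem:E} this gives (a). A linear form
$\phi$ on $W'$ restricts to $\langle-,v\rangle$ on $V^*$ for a unique $v\in V$,
and to a form $\psi$ on $\lmax$. Put
\[
d_\phi=t_v+D_\psi.
\]
Then (b) is Main Lemma~\ref{lem:comm}, and (c) is Proposition~\ref{prop:cent}.
This proves (1).

(2) Identify $E$ with $\NB(W')$, and let $\sigma$ be its braided antipode. It is
a bijective morphism and equals $-\id$ on $W'$. Applying $\sigma$ to
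\eqref{eq:adinv} gives, for $f\in V^*$ and $k\in K$,
\[
\sigma(\partial_f(k))=\mu(c-\id)(-f\ot\sigma(k))=\ad f(\sigma(k)),
\]
where $\ad$ now refers to $\NB(W')$. By Lemma~\ref{lem:L}(i),
\[
(\ad V^*)^l(M'_j)=\sigma\bigl(\partial^l(\lmax_j)\bigr)=\sigma(L_{j,m_j-l})
\qquad(j\ne i,\ l\ge0).
\]
This space is zero for $l>m_j$ and is isomorphic to $M_j$ for $l=m_j$. So
$\rfl_i(M)$ satisfies $(F_i)$ with the same integers $m_j$, and
$\rfl_i^2(M)_j\simeq M_j$ for $j\ne i$. Lastly $\rfl_i^2(M)_i=V^{**}\simeq M_i$.
\end{proof}

\section{Applications}\label{sec:appl}

The following consequences, and the way they are deduced, are those of
\cite{AHS}. Give $\NB(W)$ the grading with $\deg M_j=\alpha_j$, let
$\supp\NB(W)$ be the set of degrees that occur, and put
\[
\Sigma(M)=\{\beta-\gamma\mid\beta,\gamma\in\supp\NB(W)\}\subset\Z^\theta.
\]

\begin{cor}\label{cor:dim}
If $M$ satisfies $(F_i)$, then $\dim\NB(W')=\dim\NB(W)$ and
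$\Sigma(M)=s_{i,M}\bigl(\Sigma(\rfl_i(M))\bigr)$.
\end{cor}

\begin{proof}
As graded vector spaces, $\NB(W)\simeq K\ot\NB(V)$ and
$\NB(W')\simeq K\ot\NB(V^*)$, where $\NB(W')$ is graded as in
Theorem~\ref{thm:main}. By (N2), $\NB(V^*)$ and $\NB(V)$ have the same dimension
and opposite supports. Both claims follow.
\end{proof}

The family $M$ is called \emph{standard} if every family obtained from $M$ by
finitely many reflections satisfies $(F_i)$ for all $i$ and has the same matrix
$(a^M_{ij})$.

\begin{theorem}[{\cite[Theorem 2]{AHS}}]
If $M$ is standard and $\dim\NB(W)<\infty$, then $(a^M_{ij})$ is a generalized
Cartan matrix of finite type.
\end{theorem}

\begin{proof}
Let $i\neq j$, $x\in M_i$ and $y\in M_j$. The $(1,1)$-component of the braided
coproduct of $\ad x(y)$ is $(\id-c^2)(x\ot y)$. By (N1), $a^M_{ij}=0$ if and only
if $c^2=\id$ on $M_i\ot M_j$. This condition is symmetric in $i$ and $j$, so
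$(a^M_{ij})$ is a generalized Cartan matrix. Its Weyl group acts faithfully on
$\Z^\theta$, with generators $s_{i,M}$ \cite[Chapter 3]{K}.

For every family $M'$, the set $\Sigma(M')$ contains all $\alpha_j$. Since $M$ is
standard, repeated use of Corollary~\ref{cor:dim} shows that
$w(\alpha_j)\in\Sigma(M)$ for all $j$ and all $w$ in the Weyl group. As
$\Sigma(M)$ is finite, so is the Weyl group. A generalized Cartan matrix with
finite Weyl group is of finite type \cite[Proposition 4.9]{K}.
\end{proof}

\end{document}
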